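# Connectedness and bipartiteness of regular quantum graphs from the Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda proved that a $d$-regular undirected tracial quantum graph is connected if and only if $d$ is a simple eigenvalue, and has a bipartite component if and only if $-d$ is an eigenvalue. We give a short proof from the definitions, in which both criteria are the equality case of one Cauchy–Schwarz inequality. The hypotheses "tracial" and "undirected" are not needed. We also give short proofs of Matsuda's accompanying theorems on two-colourings and homomorphisms.

## 1. Introduction

### Previous proofs

The main theorem of Matsuda [M, Theorems 3.7–3.9] extends the classical spectral criteria for connectedness and bipartiteness to regular undirected tracial quantum graphs. Its proof has four parts:

1. A string-diagram calculation with a graph gradient bounds the spectrum.
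2. A rigidity lemma controls decompositions into positive and negative parts. This lemma fails for non-tracial states [M, Remark 3.5].
3. An induction applies that lemma to spectral projections.
4. Separate arguments treat connectedness, bipartiteness and bipartite components.

Further diagrammatic arguments show that six notions of two-colourability agree when such a graph is connected [M, Corollary 4.14].

The simplest later treatment that I know is due to Courtney, Ganesan and Wasilewski [CGW]. They identify connectedness with irreducibility of the adjacency operator as a completely positive map. Their tools include Choi matrices, the Kadison–Schwarz inequality, the noncommutative Perron–Frobenius theorem [EH] and, for non-tracial states, the KMS inner product. They also prove a Laplacian criterion, treat bipartiteness, and answer Matsuda's question about the norm of a regular quantum graph. Their spectral results cover irregular graphs, which we do not reprove.

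### What is new

The main contribution is the proof in Section 3. We write Schur idempotence in an orthonormal basis and read off two maps $V,W$ such that
$$A=W^\dagger V,\qquad V^\dagger V=W^\dagger W=d.$$
Cauchy–Schwarz gives $\|A\|=d$. Its equality case gives
$$Ax=\pm dx\quad\Longrightarrow\quad A(g(x))=d\,g(\pm x)\quad\text{for every polynomial }g.$$
Thus the spectral projections of a self-adjoint eigenvector already form the required partition.

This one argument handles both signs, and it replaces parts 1–3 above. It uses no Perron–Frobenius theory, complete positivity, Kraus decomposition, modular theory or diagrams. Beyond the definitions, it needs only Cauchy–Schwarz for vectors and the spectral theorem for Hermitian matrices. It applies unchanged to directed and non-tracial graphs.

Sections 4 and 5 prove the other theorems announced in the introduction of [M]. They also show that the six notions of two-colourability agree for *every* connected quantum graph, and that connectedness cannot be dropped. To my knowledge these last two statements are new.

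### Credit for ingredients

The model is the classical incidence-matrix proof for the Laplacian and the signless Laplacian. The difference $W-V$ is a multiple of Matsuda's gradient, written in coordinates. Related incidence operators are studied in [BJK], which also records the standard basis formula for $m^\dagger$. Relation (2) below is a relative of the theorem that fixed points of a unital channel commute with its Kraus operators [K]. No result from these papers is assumed.

## 2. Definitions and the main theorem

We use the definitions of [M], which build on [MRV]. Let $B$ be a finite-dimensional $C^*$-algebra with a faithful state $\psi$. Give $B$ the inner product $\langle x,y\rangle=\psi(x^*y)$. All norms, and all adjoints written $\dagger$, refer to this inner product.

Let $m:B\otimes B\to B$ be multiplication, and assume $mm^\dagger=\delta^2\,\mathrm{id}$ with $\delta>0$. The *Schur product* of linear maps on $B$ is
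$$S\bullet T=\delta^{-2}m(S\otimes T)m^\dagger .$$
A *quantum graph* is a triple $G=(B,\psi,A)$ with $A\bullet A=A$. It is:

- *real* if $A(x^*)=A(x)^*$ for all $x$;
- *undirected* if it is real and $A^\dagger=A$;
- *tracial* if $\psi$ is a trace;
- *$d$-regular* if $A1=A^\dagger1=d1$.

A *homomorphism* $G_0\to G_1$ is a unital $*$-homomorphism $f:B_1\to B_0$ with
$$A_1\bullet(f^\dagger A_0f)=f^\dagger A_0f.$$

Suppose $G_1$ is a classical graph, so that $B_1=\mathbb C^n$ with the uniform state. Then $\bullet$ is the entrywise product, and $f$ is given by mutually orthogonal projections $p_i=f(e_i)$ with sum $1$. The $(i,j)$ entry of $f^\dagger A_0f$ is $n\langle p_i,A_0p_j\rangle$. So $f$ is a homomorphism exactly when $\langle p_i,A_0p_j\rangle=0$ for all $i,j$ with $(A_1)_{ij}=0$.

Matsuda's definitions use three classical targets: two isolated loops, an edge together with an isolated loop, and the single edge $K_2$. Written out, they are as follows.

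- $G$ is *disconnected* if some projection $p\ne0,1$ satisfies $\langle p,A(1-p)\rangle=\langle1-p,Ap\rangle=0$. Otherwise it is *connected*.
- $G$ *has a bipartite component* if there are projections $p_1,p_{-1},p_0$ with sum $1$ such that $p_{\pm1}\neq0$ and $\langle p_i,Ap_j\rangle=0$ whenever $i\ne-j$.
- $G$ is *bipartite* if there are such projections with $p_0=0$.

**Theorem A.** *Let $G=(B,\psi,A)$ be a real $d$-regular quantum graph. Then $\|A\|=d$, and:*

*(a) $G$ is connected if and only if $\dim\ker(A-d)=1$.*

*(b) $G$ has a bipartite component if and only if $-d\in\operatorname{spec}A$ and $\dim B\ge2$.*

*(c) If $G$ is connected, it is bipartite if and only if $-d\in\operatorname{spec}A$ and $\dim B\ge2$.*

The condition $\dim B\geq2$ matters only when $d=0$, since otherwise $d$ and $-d$ are distinct eigenvalues. For undirected tracial graphs, (a)–(c) are exactly [M, Theorems 3.7–3.9]. The norm identity contains [M, Proposition 2.10 and Theorem 2.11].

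## 3. The proof

Fix a basis $b_1,\dots,b_n$ of $B$ such that $b_1^*,\dots,b_n^*$ is orthonormal.

**Lemma 1.** *For $y,z\in B$ we have $m^\dagger(yz)=\sum_k yb_k^*\otimes b_kz$. Hence every real quantum graph satisfies*
$$A(y^*z)=\delta^{-2}\sum_kA(b_ky)^*A(b_kz).\tag{1}$$

*Proof.* Expand $a^*$ in the orthonormal basis and apply $*$. This gives $a=\sum_k\psi(ab_k^*)b_k$ for every $a\in B$. Therefore, for all $v,w\in B$,
$$\Big\langle v\otimes w,\sum_kyb_k^*\otimes b_kz\Big\rangle=\sum_k\psi(v^*yb_k^*)\,\psi(w^*b_kz)=\psi(w^*v^*yz)=\langle vw,yz\rangle .$$
This proves the formula for $m^\dagger$. Evaluating $A=A\bullet A$ at $y^*z$ and using realness gives (1). ∎

**Lemma 2.** *Let $G$ be real and $d$-regular. Then $\|A\|=d$. If $\varepsilon=\pm1$ and $\langle x,Ax\rangle=\varepsilon d\|x\|^2$, then*
$$A(yx)=\varepsilon A(y)x\quad\text{for all }y\in B,\tag{2}$$
$$A(g(x))=d\,g(\varepsilon x)\quad\text{for all polynomials }g.\tag{3}$$
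*In particular, $\langle x,Ax\rangle=\varepsilon d\|x\|^2$ is equivalent to $Ax=\varepsilon dx$.*

*Proof.* By (1), the element $d1=A(1)$ is positive, so $d\ge0$. Since $A^\dagger1=d1$, we have $\psi\circ A=d\psi$. Define $V,W:B\to B^{\oplus n}$ by
$$Vx=\delta^{-1}\big(A(b_kx)\big)_k,\qquad Wx=\delta^{-1}\big(A(b_k)x\big)_k .$$
Three applications of (1) give
$$
\begin{aligned}
\|Vx\|^2&=\psi(A(x^*x))=d\|x\|^2,\\
\|Wx\|^2&=\psi(x^*A(1)x)=d\|x\|^2,\\
\langle Wy,Vx\rangle&=\psi(y^*A(x))=\langle y,Ax\rangle .
\end{aligned}
$$
By Cauchy–Schwarz, $\|A\|\le d$. Equality holds because $A1=d1$.

If $\langle x,Ax\rangle=\varepsilon d\|x\|^2$, then
$$\|Vx-\varepsilon Wx\|^2=2d\|x\|^2-2\varepsilon\operatorname{Re}\langle x,Ax\rangle=0.$$
This is (2) for each $y=b_k$, and hence for all $y$. Starting from $A1=d1$ and applying (2) repeatedly gives $A(x^r)=d(\varepsilon x)^r$ for all $r\geq 0$. This proves (3). ∎

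For a classical graph with its standard basis, $Vx$ and $Wx$ list the values of $x$ at the two ends of each edge.

**Proof of Theorem A.** Since $A$ is real, the spaces $\ker(A\mp d)$ are closed under $*$. They are therefore spanned by self-adjoint elements. For self-adjoint $x$, formula (3) holds for every function $g:\mathbb R\to\mathbb C$, by polynomial interpolation on the finite set $\operatorname{spec}(x)\cup\operatorname{spec}(-x)$.

(a) Suppose $p$ witnesses that $G$ is disconnected. Then
$$\langle p,Ap\rangle=\langle p,A1\rangle=d\|p\|^2.$$
By Lemma 2, $\ker(A-d)$ contains the linearly independent elements $p$ and $1$.

Conversely, suppose $\ker(A-d)$ contains a non-scalar self-adjoint element. Let $p\ne0,1$ be one of its spectral projections. By (3), $Ap=dp$ and $A(1-p)=d(1-p)$. Since $\langle p,1-p\rangle=0$, the graph is disconnected.

(b) Suppose $p_1,p_{-1},p_0$ give a bipartite component. Then $\dim B\geq 2$, and $x=p_1-p_{-1}\neq 0$ satisfies
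$$\langle x,Ax\rangle=-\langle p_1,Ap_{-1}\rangle-\langle p_{-1},Ap_1\rangle=-\langle p_1+p_{-1},A1\rangle=-d\|x\|^2.\tag{4}$$
By Lemma 2, $Ax=-dx$.

Conversely, suppose $-d\in\operatorname{spec}A$ and $\dim B\geq2$. If $d=0$, then $A=0$, and any projection $p\ne0,1$ gives the triple $(p,1-p,0)$.

If $d>0$, choose $x=x^*\ne0$ with $Ax=-dx$. Let $p_1,p_{-1},p_0$ be its spectral projections for $(0,\infty)$, $(-\infty,0)$ and $\{0\}$. By (3),
$$Ap_j=d\,p_{-j}\qquad(j=1,-1,0).$$
Hence $\langle p_i,Ap_j\rangle=0$ for $i\ne-j$. If one of $p_{\pm1}$ were zero, the same equation would make the other zero, contrary to $x\neq0$.

(c) Any bipartite component satisfies $p_0\ne1$ and
$$\langle p_0,A(1-p_0)\rangle=\langle1-p_0,Ap_0\rangle=0.$$
If $G$ is connected, this forces $p_0=0$. Now apply (b). ∎

This completes the proof of the main theorem. The remaining sections concern colourings and homomorphisms.

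## 4. Two-colourings

We recall [M, Definition 4.1], which adapts [BGH]. The *edge space* of $G$ is
$$\mathcal S=\{A\bullet T:T\in\operatorname{End}(B)\}.$$
Let $N$ be a nonzero unital $*$-algebra. A *homomorphism over $N$* from $G_0$ to $G_1$ is a unital $*$-homomorphism $f:B_1\to B_0\otimes N$ with
$$f^\dagger(\mathcal S_0\otimes1)f\subset\mathcal S_1\otimes N.$$
Here, if $f=\sum_jf_j\otimes\nu_j$ with linear maps $f_j:B_1\to B_0$, then $f^\dagger=\sum_jf_j^\dagger\otimes\nu_j^*$.

A *two-colouring over $N$* is a homomorphism over $N$ to $K_2$. There are six types of two-colourability:

| Type | Algebra $N$ |
|---|---|
| $loc$ | $\mathbb C$ |
| $q$ | finite-dimensional |
| $qa$ | the ultrapower $\mathcal R^\omega$ of the hyperfinite $\mathrm{II}_1$ factor |
| $qc$ | a tracial $C^*$-algebra |
| $C^*$ | a $C^*$-algebra |
| $alg$ | arbitrary |

Type $loc$ implies every type, by tensoring with $1_N$, and every type implies $alg$.

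**Theorem B.** *Let $G$ be a quantum graph other than the edgeless one-vertex graph.*

*(a) If $G$ is connected, the six types of two-colourability are equivalent.*

*(b) If $G$ is real and is either regular or tracial, it is $loc$-two-colourable if and only if it is bipartite.*

*(c) If $G$ is real, connected and $d$-regular, the following are equivalent:*

1. *$G$ is $loc$-two-colourable;*
2. *$G$ is $alg$-two-colourable;*
3. *$\operatorname{spec}A=-\operatorname{spec}A$;*
4. *$-d\in\operatorname{spec}A$;*
5. *$G$ is bipartite.*

*When these hold, the spectrum is symmetric with multiplicities.*

This contains [M, Theorem 4.13 and Corollary 4.14]. The edgeless one-vertex graph must be excluded there as well, since it is two-colourable but not bipartite in the sense above.

Write $L_a$ and $R_a$ for left and right multiplication by $a$. Put $\theta_{a,c}(y)=\delta^2\psi(yc)a$. Since $\psi$ is faithful, $a\otimes c\mapsto\theta_{a,c}$ is a linear bijection from $B\otimes B$ to $\operatorname{End}(B)$. By Lemma 1 and the expansion $c=\sum_k\psi(b_kc)b_k^*$,
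$$(T\bullet\theta_{a,c})(y)=\sum_kT(yb_k^*)\psi(b_kc)a=T(yc)a.$$
Thus
$$T\bullet\theta_{a,c}=R_aTR_c,\qquad \mathcal S=\operatorname{span}\{R_aAR_c:a,c\in B\}.\tag{5}$$

Identify $B$ with $B\otimes1\subset B\otimes N$, and write $\tilde A=A\otimes\mathrm{id}_N$.

**Lemma 3.** *Let $P_1,P_2\in B\otimes N$ be projections with sum $1$, and put $u=P_1-P_2$. The following are equivalent:*

*(i) $f(e_i)=P_i$ defines a two-colouring over $N$;*

*(ii) $P_i\tilde A(P_iy)=0$ for $i=1,2$ and all $y\in B$;*

*(iii) $\tilde A(uy)=-uA(y)$ for all $y\in B$.*

*In particular, a $loc$-two-colouring is the same as a self-adjoint unitary $u\in B$ with $AL_u=-L_uA$.*

This reformulation is known; compare [M, Remark 4.5 and Proposition 4.12] and [S, Proposition 4.19].

*Proof.* The edge space of $K_2$ consists of the matrices with zero diagonal. For $T=R_aAR_y$, the $i$-th diagonal entry of $f^\dagger(T\otimes1)f$ is
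$$2(\psi\otimes\mathrm{id})\big(P_i\,(T\otimes\mathrm{id})(P_i)\big)=2(\psi\otimes\mathrm{id})\big(P_i\tilde A(P_iy)\,a\big).$$
The pairing $(b,a)\mapsto\psi(ba)$ is nondegenerate, so (5) shows that (i) and (ii) are equivalent.

Expanding with $1=P_1+P_2$ gives
$$\tilde A(uy)+uA(y)=2P_1\tilde A(P_1y)-2P_2\tilde A(P_2y).$$
Hence (ii) implies (iii). Multiplying on the left by $P_i$ gives the converse. ∎

**Lemma 4.** *Let $G$ be real. Let $p,q\in B$ be projections, and assume $\psi(py)=\psi(yp)$ for all $y$. If $\langle p,Aq\rangle=0$, then $L_pAL_q=0$.*

*Proof.* By the assumption on $p$ and by (1),
$$\langle p,Aq\rangle=\psi(pA(q)p)=\delta^{-2}\sum_k\|A(b_kq)p\|^2 .$$
So $A(yq)p=0$ for all $y$. Applying $*$ gives $pA(qy)=0$ for all $y$. ∎

**Proof of Theorem B.** (a) It suffices to show that $alg$ implies $loc$. Take $u$ as in Lemma 3(iii). It is nonzero because $u^2=1$.

The algebra $N$ has a linear basis $(\nu_j)$ of self-adjoint elements. Write $u=\sum_jx_j\otimes\nu_j$, and let $x$ be a nonzero coefficient $x_j$. Comparing coefficients in $u=u^*$ and in (iii) gives
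$$x=x^*,\qquad AL_x=-L_xA.$$
Thus $A$ commutes with $L_{x^2}$, and hence with $L_p$ for every spectral projection $p$ of $x^2$. It follows that $A(p)=pA(1)$ and $A(1-p)=(1-p)A(1)$. Therefore
$$\langle1-p,Ap\rangle=\langle p,A(1-p)\rangle=0.$$
Connectedness forces $p\in\{0,1\}$, so $x^2=c1$ for some $c>0$. Then $x/\sqrt c$ is a $loc$-two-colouring by Lemma 3.

(b) Suppose $P_1,P_2\in B$ give a $loc$-two-colouring. Lemma 3(ii) with $y=1$ gives $\langle P_i,AP_i\rangle=0$. If both $P_i$ are nonzero, $G$ is bipartite. Otherwise one of them is $1$, and (ii) gives $A=0$. Then $\dim B\ge2$ by hypothesis, and any nontrivial projection gives a bipartition.

Conversely, let $p_1,p_{-1}$ be a bipartition. If $G$ is tracial, Lemma 4 gives condition (ii) of Lemma 3. If $G$ is regular, put $u=p_1-p_{-1}$. Then (4) and (2) give $A(yu)=-A(y)u$ for all $y$, and applying $*$ gives condition (iii).

(c) Part (a) gives $1\Leftrightarrow2$. If 1 holds, then $L_uAL_u^{-1}=-A$, which gives 3 with multiplicities. Since $d\in\operatorname{spec}A$, statement 3 implies 4. If 4 holds, then $\dim B\geq2$, because $\dim B=1$ would force $A=d=0$. So Theorem A(c) gives 5. Finally, part (b) gives $5\Rightarrow1$. ∎

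**Example (connectedness is needed).** Let $B=M_2\otimes M_3$ with its normalized trace $\tau$, so that $\delta^2=36$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put
$$D=\operatorname{diag}(1,1,-1),\qquad U_j=\sigma_j\otimes D,\qquad A(y)=\sum_{j=1}^3U_jyU_j .$$
Take the $b_k$ to be $\sqrt6$ times the matrix units. Then $\sum_kb_k^*Xb_k=\delta^2\tau(X)1$, so Lemma 1 gives
$$(A\bullet A)(y)=\sum_{j,l}\tau(U_jU_l)\,U_jyU_l=A(y).$$
Thus $A$ defines a $3$-regular undirected tracial quantum graph.

The map $y\mapsto\sum_j\sigma_jy\sigma_j$ has eigenvalues $3,-1,-1,-1$. The map $y\mapsto DyD$ has eigenvalue $1$ five times and $-1$ four times. Their tensor product $A$ therefore has eigenvalue $3$ five times and $-3$ four times. So $A$ is not similar to $-A$, and there is no $loc$-two-colouring.

However, both eigenspaces of $D\otimes1$ on $\mathbb C^3\otimes\ell^2$ are separable and infinite-dimensional. Choose a self-adjoint unitary $v\in M_3\otimes\mathcal B(\ell^2)$ that exchanges them. Then $u=1_{M_2}\otimes v$ anticommutes with every $U_j$, so it satisfies Lemma 3(iii). The graph is therefore $C^*$-two-colourable.

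## 5. The two notions of homomorphism

The proofs above bypass Matsuda's comparison of homomorphisms with $loc$-homomorphisms, that is, homomorphisms over $\mathbb C$. That comparison also follows quickly from Lemma 4. A quantum graph is *Schur central* if $A\bullet T=T\bullet A$ for all $T$.

**Theorem C.** *Let $G_0$ be real, let $G_1$ be Schur central, and let $f:B_1\to B_0$ be a unital $*$-homomorphism. Assume that $\psi_0(f(z)y)=\psi_0(yf(z))$ for all central $z\in B_1$ and all $y\in B_0$. Then $f$ is a homomorphism $G_0\to G_1$ if and only if it is a $loc$-homomorphism.*

The assumption holds when $\psi_0$ is tracial. It also holds under Matsuda's modular invariance hypothesis, which makes the range of $f$ commute with the density of $\psi_0$. So Theorem C contains [M, Theorems 4.7 and 4.9].

*Proof.* The map $T\mapsto A_1\bullet T$ is idempotent with range $\mathcal S_1$. So $f$ is a homomorphism exactly when $f^\dagger A_0f\in\mathcal S_1$. Since $A_0\in\mathcal S_0$, every $loc$-homomorphism is a homomorphism.

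For the converse, we first describe $\mathcal S_1$. By (5),
$$\theta_{a',c'}\bullet\theta_{a,c}=\theta_{a'a,\,cc'}.$$
Hence $\theta$ identifies the algebra $B_1\otimes B_1^{\mathrm{op}}$ with $(\operatorname{End}(B_1),\bullet)$. Let $z_i$ be the minimal central projections of $B_1$. Being a central idempotent, $A_1$ equals $\sum_{(i,j)\in E}\theta_{z_i,z_j}$ for some set $E$ of pairs. Centrality and (5) now give
$$A_1\bullet T=\sum_{(i,j)\in E}L_{z_i}TL_{z_j}.$$
Thus $T\in\mathcal S_1$ if and only if $L_{z_i}TL_{z_j}=0$ for all $(i,j)\notin E$.

Put $p_i=f(z_i)$. Then $fL_{z_i}=L_{p_i}f$, and taking adjoints gives $L_{z_i}f^\dagger=f^\dagger L_{p_i}$.

Suppose $f$ is a homomorphism and $(i,j)\notin E$. Then
$$\langle p_i,A_0p_j\rangle=\langle 1,L_{z_i}f^\dagger A_0fL_{z_j}1\rangle=0,$$
so $L_{p_i}A_0L_{p_j}=0$ by Lemma 4. Left and right multiplications commute, so (5) gives $L_{p_i}TL_{p_j}=0$ for every $T\in\mathcal S_0$. Therefore
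$$L_{z_i}f^\dagger TfL_{z_j}=f^\dagger L_{p_i}TL_{p_j}f=0.$$
This holds for every $(i,j)\notin E$, so $f^\dagger Tf\in\mathcal S_1$. ∎
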